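\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Approximating Graph Spectra in Random-Order Streams:\\ Factorial Space is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much memory is needed to approximate the spectrum of a graph whose edges are seen once, in random order? We show that for error $\ve$ in Wasserstein distance the optimal dependence on $\ve$ is $(1/\ve)^{\Theta(1/\ve)}$. The upper bound holds for graphs of arbitrary degree, and improves the bound $2^{O(1/\ve^2)}$ given by random walk simulation. For the lower bound, we prove that nearly linear space is needed to tell an $n$-vertex graph made mostly of $k$-cycles from one made mostly of $2k$-cycles when $k$ is slightly larger than $2\log n/\log\log n$. The same lower bound applies to estimating the number of connected components within $\ve n$. This closes the gap between the $2^{\Omega(1/\ve)}$ lower bound of Assadi and Sundaresan and the known $(1/\ve)^{O(1/\ve)}$ upper bound for that problem.
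\end{abstract}

\tableofcontents

\section{Introduction}

What can be learned about a large graph from a single look at each edge? If the edges arrive in an adversarial order, even a rough count of the connected components takes polynomial memory. If they arrive in random order, the situation is very different. Occasionally the edges near a vertex appear in just the order needed to explore its neighborhood, and an algorithm that makes enough attempts can sample the local structure of the graph. This observation gives algorithms that use a constant number of words for testable properties of bounded-degree graphs \cite{MMPS17}, for the number of components \cite{PS18}, and for return probabilities of random walks \cite{KKP22}.

Return probabilities are weighted counts of closed walks, and they are the moments of the spectrum of the random walk matrix. Knowing the first $O(1/\ve)$ of them to accuracy $2^{-O(1/\ve)}$ determines the spectrum up to error $\ve$ \cite{KV17,CKSV18}. So the spectrum, like the number of components, is governed by subgraphs with $k=O(1/\ve)$ edges. A given order of $k$ edges has probability $1/k!$, which leads to the following question.

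\medskip
{\em Is a factorial amount of memory the true cost of estimating these parameters?}
\medskip

We show that it is, both for the spectrum and for the number of components.

\paragraph{Limitations of previous approaches.}
Peng and Sohler \cite{PS18} estimated the number of components within $\ve n$ in a number of words depending only on $\ve$. Chiplunkar, Kallaugher, Kapralov and Price \cite{CKKP22} obtained the bound $(1/\ve)^{O(1/\ve)}$. They also proved a factorial lower bound, but for the task of {\em finding} a component, and in a model where the order is only approximately random. For estimation in uniformly random order, the best lower bound we know of is $2^{\Omega(1/\ve)}$, due to Assadi and Sundaresan \cite{AS23}, which confirmed the exponential dependence conjectured in \cite{PS18}. Their proof divides the edges at random between two players. Such an argument cannot give a factorial bound, because one player receives all of a given $k$-cycle with probability at least $2^{-k}$.

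On the algorithmic side, Kallaugher, Kapralov and Price \cite{KKP22} estimate the average $k$-step return probability within $\eta$ using $2^{O(k^2)}(1/\eta)^{O(k)}$ words. Since the spectrum calls for $\eta=2^{-\Theta(k)}$, each of these two factors contributes $2^{O(1/\ve^2)}$.

\paragraph{The random-order model.}
The input is a simple graph $G$ on $n$ labeled vertices. The algorithm is told $n$ and the number of edges, and then reads the edges once in uniformly random order. Its {\em space} is the number of bits it keeps between consecutive edges. For every $G$ it must succeed with probability at least $2/3$, over the order and its own coins.

\begin{definition}[spectral density]
Let $P$ be the matrix with $P(u,v)=1/d(u)$ if $uv$ is an edge of $G$ and $P(u,v)=0$ otherwise. The spectral density $\mu_G$ is the uniform distribution on the $n$ eigenvalues of $P$, which lie in $[-1,1]$. A probability measure $\mu$ on $[-1,1]$ is an $\ve$-approximation of the spectrum if $W_1(\mu,\mu_G)\le\ve$, that is, if $|\int f\,d\mu-\int f\,d\mu_G|\le \ve$ for every $1$-Lipschitz function $f$.
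\end{definition}

\paragraph{Notation.} We write $d(u)$ for the degree of $u$, $[k]=\{1,\dots,k\}$, and $\|X\|_2=(\E X^2)^{1/2}$. The $j^{th}$ moment of $\mu_G$ is $M_j=\frac1n\tr P^j$.

\paragraph{Organization.} The lower bound has a combinatorial part (Section~\ref{sec:patterns}) and a communication part (Section~\ref{sec:blocks}), which are combined in Section~\ref{sec:lower}. The algorithm is in Section~\ref{sec:upper} and can be read independently. Section~\ref{sec:discussion} discusses limitations and open questions. We first state the results.

\subsection{The space needed to approximate the spectrum}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following hold for all sufficiently small $\ve>0$.
\begin{enumerate}
\item An $\ve$-approximation of the spectrum of any $n$-vertex graph can be computed from a random-order stream in space $(1/\ve)^{O(1/\ve)}\log n$.
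\item There is an $n\ge(1/\ve)^{c/\ve}$ such that every algorithm for this task needs space $n^{0.99}$ on $n$-vertex graphs, even on disjoint unions of cycles.
\end{enumerate}
\end{theorem}

In particular, any space bound of the form $f(\ve)\,\mathrm{polylog}\,n$, or even $f(\ve)\sqrt n$, has $f(\ve)\ge(1/\ve)^{\Omega(1/\ve)}$. The first statement comes from an estimator for the moments whose cost is polynomial in the accuracy.

\begin{theorem}\label{thm:moments}
For $k\ge2$ and $0<\eta<1$, there is a random-order algorithm with space $k^{O(k)}\eta^{-4}\log n$ that, with probability at least $9/10$, estimates all of $M_1,\dots,M_k$ within $\eta$.
\end{theorem}

\subsection{Distinguishing cycle lengths}

The lower bounds follow from one for a version of the gap cycle counting problem of Verbin and Yu \cite{VY11}.

\begin{definition}[gap cycle problem]
The input is a graph $G$ on $n=2km$ vertices, each component of which is a cycle of length $k$ or $2k$. Let $\alpha(G)$ be the fraction of vertices that lie on $k$-cycles. The $(k,m)$ gap cycle problem is to distinguish $\alpha(G)\ge0.9$ from $\alpha(G)\le0.1$.
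\end{definition}

\begin{theorem}\label{thm:cycles}
For every $\gamma\in(0,1/2)$ there is a constant $C$ with the following property. If $k\ge C$ and
$$k^C\le m\le k^{(1/2-\gamma)k},$$
then every random-order algorithm for the $(k,m)$ gap cycle problem uses space more than $m^{1-\gamma}$.
\end{theorem}

The upper bound on $m$ holds, for a suitable $\gamma$ and large $n$, once $k$ exceeds $2\log n/\log\log n$ by any fixed factor. The lower bound of \cite{AS23} requires $k=\Omega(\log n)$.

We outline the proof. As in \cite{VY11}, we encode the choice between two $k$-cycles and one $2k$-cycle as a product of $k$ signs. Each sign is carried by two edges, so the algorithm sees it twice, at independent random times. We change the $m$ products one at a time, and so we must show that each is hidden up to an advantage of $o(1/m)$. Since $m$ is factorial in $k$, we cannot disregard any set of arrival orders that is merely exponentially unlikely.

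For this reason we do not cut the stream at times fixed in advance. An extremal theorem on permutation patterns shows that, except with factorially small probability, {\em some} bounded set of the $k$ signs arrives in one prescribed order. In this order the signs are read in two passes, each organized so that the cycle cannot be followed. A two-pass pointer chasing argument then hides their product.

\subsection{Applications to other graph parameters}

\begin{corollary}\label{cor:components}
There is a constant $c>0$ such that for all sufficiently small $\ve>0$ there is an $n\ge(1/\ve)^{c/\ve}$ with the following property. Estimating the number of connected components, the maximum matching size, or the independence number within $\ve n$ from a random-order stream requires space $n^{0.99}$, even on $n$-vertex disjoint unions of cycles.
\end{corollary}

With the algorithm of \cite{CKKP22}, this shows that the optimal dependence on $\ve$ for counting components is $(1/\ve)^{\Theta(1/\ve)}$.

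\section{Arrival patterns of long cycles}\label{sec:patterns}

We define the hard instances and then show that almost every cycle contains a prescribed pattern of arrival times (Lemma~\ref{lem:type}).

\subsection{The hard instances}\label{sec:instances}

Let $k\ge3$. The vertex set is $[k]\times[m]\times\{\pm1\}$, and the first coordinate, called the {\em layer}, is read modulo $k$.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\em Input:} signs $y_{r,j}\in\{\pm1\}$ for each {\em row} $r\in[m]$ and {\em column} $j\in[k]$.

{\em Output:} a stream of $2km$ edges.
\begin{enumerate}
\item Choose independent uniform permutations $\nu_1,\dots,\nu_k$ of $[m]$. Call $\nu_j(r)$ the {\em name} of row $r$ in layer $j$.
\item For each row $r$ and column $j$, add the two edges
$$\big\{(j,\nu_j(r),\xi),\ (j+1,\nu_{j+1}(r),\xi y_{r,j})\big\},\qquad \xi\in\{\pm1\}.$$
\item Give the edge indexed by $(r,j,\xi)$ an independent uniform {\em time} in $(0,1]$, and list the edges by increasing time.
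\end{enumerate}
}}
\medskip

Given the graph, the order of the edges is uniformly random. The {\em parity} of row $r$ is $\chi_r=\prod_j y_{r,j}$. A row of parity $+1$ forms two $k$-cycles, and a row of parity $-1$ forms one $2k$-cycle.

\subsection{Almost every row has a type}

Divide $(0,1]$ into $L=\lfloor\sqrt k/\ln k\rfloor$ equal intervals, called {\em bins}, numbered from left to right. Fix a positive integer $J$ and let $h=5J$. Let
$$(\theta_1,\dots,\theta_h)=(3,2,4,1,5,\ \ 8,7,9,6,10,\ \ \dots)$$
be the ordering of $[h]$ that lists each group of five consecutive integers from the middle outward.

\begin{definition}[type]
A type consists of columns $c_1<\dots<c_h$ and bins $p_1,\dots,p_h,q_1,\dots,q_h$ such that
\begin{equation}\label{eq:type}
p_{\theta_1}<\dots<p_{\theta_h}<q_{\theta_1}<\dots<q_{\theta_h}.
\end{equation}
A row has this type if, for every $i$, the earlier of its two edges in column $c_i$ has its time in bin $p_i$ and the later has its time in bin $q_i$.
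\end{definition}

A row may have many types.

\begin{lemma}\label{lem:type}
For fixed $J$ and $k\to\infty$, a given row has no type with probability at most $k^{-(1/2-o(1))k}$.
\end{lemma}

We use the three-dimensional case of Klazar and Marcus's extension of the Marcus--Tardos theorem \cite{MT04}.

\begin{lemma}[from \cite{KM07}]\label{lem:KM}
For any two orderings $\theta,\theta'$ of $[\ell]$ there is a constant $C_0$ such that, for every $L$, every subset of $[L]^3$ with more than $C_0L^2$ elements contains points $(g_i,p_i,q_i)$, $i\in[\ell]$, with
$$g_1<\dots<g_\ell,\qquad p_{\theta_1}<\dots<p_{\theta_\ell},\qquad q_{\theta'_1}<\dots<q_{\theta'_\ell}.$$
\end{lemma}

\begin{proof}(of Lemma~\ref{lem:type})
To column $j$ associate the point $(\lceil jL/k\rceil,p,q)\in[L]^3$, where $p\le q$ are the bins of its two edges. Apply Lemma~\ref{lem:KM} with $\ell=h+1$ and the orderings $(\theta_1,\dots,\theta_h,h+1)$ and $(h+1,\theta_1,\dots,\theta_h)$. If the row produces more than $C_0L^2$ distinct points, we obtain $h+1$ increasing columns whose bins satisfy
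$$p_{\theta_1}<\dots<p_{\theta_h}<p_{h+1}\le q_{h+1}<q_{\theta_1}<\dots<q_{\theta_h}.$$
The first $h$ of these columns give a type.

So if the row has no type, all its points lie in some set $\Omega\subseteq[L]^3$ of size at most $C_0L^2$. There are at most $(L^3+1)^{C_0L^2}=e^{O(k/\ln k)}$ such sets. Fix one, and let $\Omega_g$ be its set of points with first coordinate $g$. The point of column $j$ lies in $\Omega$ with probability at most $2|\Omega_{\lceil jL/k\rceil}|/L^2$. At most $2k/L$ columns share a first coordinate, so these $k$ probabilities sum to at most $4C_0k/L$. The columns are independent, so by the AM--GM inequality all the points lie in $\Omega$ with probability at most $(4C_0/L)^k$. A union bound over $\Omega$ gives the lemma.
\end{proof}

\section{Hiding a sign from two passes}\label{sec:blocks}

Each group of five columns in a type will give an instance of the following problem. We show that one instance hides a sign up to a polynomially small advantage (Lemma~\ref{lem:one}), and that these advantages multiply (Lemma~\ref{lem:many}).

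\begin{definition}[block]
Let $W,V_1,\dots,V_4$ be sets of size $w$, with a distinguished element $r\in W$. Let $a_0=a_5$ be the identity on $W$. A block of width $w$ consists of the following independent random objects: uniform bijections $a_i:W\to V_i$ for $i\in[4]$, uniform signs $y_{x,i}$, and tags $t_{x,i}$ whose distribution depends only on $i$, for $x\in W$ and $i\in[5]$. Its five matchings are the unordered sets
$$E_i=\{(a_{i-1}(x),a_i(x),y_{x,i},t_{x,i}) : x\in W\}.$$
Its hidden sign is $y_{r,3}$. Its side information $S$ consists of all the random objects except the signs $y_{x,3}$.
\end{definition}

\begin{definition}[pass]
A pass with space $s$ is given by three functions $f_1,f_2,f_3$ with values in $\{0,1\}^s$. Started from a state $u\in\{0,1\}^s$, it computes
$$\tau_1=f_1(u,E_3),\qquad \tau_2=f_2(\tau_1,E_2,E_4),\qquad \tau_3=f_3(\tau_2,E_1,E_5).$$
Its trace is $\tau=(\tau_1,\tau_2,\tau_3)$ and its final state is $\tau_3$.
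\end{definition}

Different passes may use different functions.

\subsection{One block}

Starting from $r$, a first pass can find $a_1(r)$ and a second can find $a_2(r)$, but by then $E_3$ has gone by for the last time. The next lemma makes this precise, in the manner of the pointer chasing bounds of Nisan and Wigderson \cite{NW93}.

\begin{lemma}\label{lem:one}
Make two passes with space $s$ over a block of width $w$. The first starts from a fixed state and has trace $\tau$. The second starts from a state $\phi(\tau)$, where $\phi$ is any function, and has trace $\tau'$. Then
$$\E\,\big|\E[\,y_{r,3}\mid S,\tau,\tau'\,]\big|\le 5\sqrt{s/w}.$$
\end{lemma}

\begin{proof}
We twice use the standard fact that if $\E e^{\lambda X_i}\le e^{\lambda^2v/2}$ for all $\lambda$ and all $i\in[N]$, then
\begin{equation}\label{eq:max}
\E\max_i X_i\le\sqrt{2v\ln N}.
\end{equation}
Define $Y\in\{\pm1\}^{V_2}$ by $Y(a_2(x))=y_{x,3}$. This vector is uniform and independent of $S$. For $v\in V_2$ let $\beta(v)=\E[Y(v)\mid S,\tau,\tau']$. Since $S$ determines $a_2$, the quantity to be bounded is $\E|\beta(a_2(r))|$. Let $Z=(E_1,E_3,E_5,\tau_2)$.

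\medskip
\underline{Claim 1:} $\beta$ is a function of $Z$, and $\E\,\frac1w\sum_v|\beta(v)|\le2\sqrt{s/w}$.

Given $S$, the trace $\tau$ is determined by $\tau_1$, and $\tau'$ by $\tau_1'$. Therefore, given $(S,\tau,\tau')$, the vector $Y$ is uniform among those satisfying
$$f_1(u,E_3)=\tau_1\quad\text{ and }\quad f_1'(\phi(\tau),E_3)=\tau_1',$$
where $u$ is the initial state and $f_1'$ belongs to the second pass. This set of vectors depends only on $\tau$, $\tau_1'$, and $E_3$ with its signs erased. Now $Z$ determines in turn $\tau_1$, $\tau_3$ and $\tau_1'$, so it determines $\beta$.

For fixed $S$, the pair $(\tau,\tau')$ takes at most $2^{2s}$ values, and so does the vector $\mathrm{sgn}\,\beta$. We have $\E[\sum_v|\beta(v)|\mid S]=\E[\langle\mathrm{sgn}\,\beta,Y\rangle\mid S]$. By \eqref{eq:max} with variance parameter $w$, this is at most $\sqrt{4ws\ln2}\le2\sqrt{ws}$.

\medskip
\underline{Claim 2:} Let $\Delta_x$ be the total variation distance between the law of $a_2(x)$ given $Z$ and the uniform law on $V_2$. Then $\E\Delta_r\le3\sqrt{s/w}$.

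Reindexing $a_1,\dots,a_4$, the signs and the tags by a fixed permutation of $W$ preserves the distribution of the block. It leaves $E_2,E_3,E_4$ unchanged, hence also $\tau_2$, and it relabels $E_1$ and $E_5$ invertibly. So $\E\Delta_x$ does not depend on $x$, and it suffices to show $\E\sum_x\Delta_x\le3\sqrt{ws}$.

Condition on $(E_1,E_3,E_5)$. These reveal $a_1$, $a_4$, $a_3\circ a_2^{-1}$, and independent signs and tags attached to the three matchings, so $a_2$ is still a uniform bijection. For each value $z$ of $\tau_2$ and each $x$, choose $A_{x,z}\subseteq V_2$ such that, when $\tau_2=z$,
$$\Delta_x=\Pr[a_2(x)\in A_{x,z}\mid \tau_2=z]-|A_{x,z}|/w.$$
Put $X_z=\sum_x\big(\one[a_2(x)\in A_{x,z}]-|A_{x,z}|/w\big)$. Then $\E\sum_x\Delta_x=\E X_{\tau_2}\le\E\max_zX_z$. Each $X_z$ has mean zero and changes by at most $2$ when two values of $a_2$ are exchanged. As in Maurey's inequality \cite{Mau79}, exposing the values of $a_2$ one at a time gives a martingale with $w$ increments bounded by $2$, so $\E e^{\lambda X_z}\le e^{2\lambda^2w}$. By \eqref{eq:max}, $\E\max_zX_z\le\sqrt{8ws\ln2}\le3\sqrt{ws}$.

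\medskip
Since $\beta$ is a function of $Z$ and $|\beta|\le1$,
$$\E\big[\,|\beta(a_2(r))|\ \big|\ Z\,\big]\le\frac1w\sum_v|\beta(v)|+\Delta_r.$$
Taking expectations and applying the two claims gives the lemma.
\end{proof}

\subsection{Many blocks}

The next lemma is a version of the streaming XOR lemma of Assadi and N \cite{AN21}. We include a proof because we need the conclusion to survive revealing the side information.

\begin{lemma}\label{lem:many}
Let $X_1,\dots,X_J$ be independent blocks of width $w$, with hidden signs $\zeta_1,\dots,\zeta_J$ and side information $S_1,\dots,S_J$. Make passes with space $s$ over $X_1,\dots,X_J,X_1,\dots,X_J$ in this order. The first starts from a fixed state, and each later one starts from the final state of its predecessor. Let $\Pi$ be the list of all $2J$ traces. Then
$$\E\,\big|\E[\,\zeta_1\cdots\zeta_J\mid S_1,\dots,S_J,\Pi\,]\big|\le\big(5\sqrt{s/w}\big)^J.$$
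\end{lemma}

\begin{proof}
Write $\tau^b(u)$ and $\tilde\tau^b(u')$ for the traces of the first and second passes over $X_b$ when they are started from fixed states $u$ and $u'$. These are functions of $X_b$, as is
$$B_b(u,u')=\big|\E[\zeta_b\mid S_b,\tau^b(u),\tilde\tau^b(u')]\big|.$$
Let $B_b^*(u)=\max_{u'}\E[B_b(u,u')\mid\tau^b(u)]$, a function of $\tau^b(u)$. Lemma~\ref{lem:one}, with $\phi$ selecting a maximizing $u'$, gives
\begin{equation}\label{eq:star}
\E B_b^*(u)\le5\sqrt{s/w}\quad\text{ for every fixed }u.
\end{equation}

Let $u_b$ and $u_b'$ be the states from which the two passes over $X_b$ actually start. A value of $\Pi$ fixes all of these states. The event that $\Pi$ takes this value is therefore an intersection of $J$ events, one depending on each block. So the blocks remain independent given $\Pi$, and the quantity in the lemma equals $\E\prod_bB_b(u_b,u_b')$.

Condition on the traces of the first $J$ passes. For the same reason the blocks are independent, and $X_b$ has its original law conditioned on the value of $\tau^b(u_b)$. The state $u_b'$ is now a function of $X_1,\dots,X_{b-1}$. Averaging over $X_J,X_{J-1},\dots,X_1$ in turn bounds the conditional expectation of the product by $\prod_bB_b^*(u_b)$.

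Finally, without conditioning, $u_b$ is a function of $X_1,\dots,X_{b-1}$. Averaging over $X_J,\dots,X_1$ once more and using \eqref{eq:star} gives $\E\prod_bB_b^*(u_b)\le(5\sqrt{s/w})^J$.
\end{proof}

\section{Space lower bounds}\label{sec:lower}

\subsection{The parity of a row of a given type}

Call the rows $x>\lceil0.9m\rceil$ {\em decoys}, and fix a row $r$ that is not a decoy. Consider a stream from Section~\ref{sec:instances} in which the signs of different rows are independent, and the signs of row $r$ and of the decoys are uniform. Let $\mathcal T$ be the array of all times, and let $A$ be the output of a deterministic algorithm with space $s$.

\begin{lemma}\label{lem:parity}
Let $k$ be sufficiently large and $m\ge k^{h+1}$. For every type $\sigma$,
$$\E\Big[\,\big|\E[\chi_r\mid\mathcal T,A]\big|\ \Big|\ \text{row $r$ has type $\sigma$}\Big]\le\left(5\sqrt{\frac{sk^{h+1}}m}\right)^J+\exp\left(-\frac m{160k^h}\right).$$
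\end{lemma}

\begin{proof}
Let $c_1,\dots,c_h$ be the columns of $\sigma$, and let $w=\lceil m/k^{h+1}\rceil$. There are at least $m/20$ decoys, and each has type $\sigma$ independently with probability $(2/L^2)^h\ge k^{-h}$. The expected number with type $\sigma$ is thus at least $m/(20k^h)\ge2w$. By the Chernoff bound, fewer than $w$ have type $\sigma$ with probability at most $\exp(-m/(160k^h))$. This accounts for the second term. Otherwise, condition on the set of rows that have type $\sigma$, and let $W$ consist of $r$ and the first $w-1$ decoys in this set.

Removing the columns $c_1,\dots,c_h$ cuts a row into $h$ {\em pieces}, with indices read modulo $h$. Piece $i$ is the list of the row's names in layers $c_i+1,\dots,c_{i+1}$, together with its signs and times in the columns strictly between $c_i$ and $c_{i+1}$. It does not record the index of the row. For each $i$, the $i^{th}$ pieces of the rows in $W$ are distinct and exchangeable, because the type constrains only the removed columns. These $h$ families of pieces are independent of one another and of the signs and times in the removed columns.

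Now fix the following data:
\begin{itemize}
\item all names, signs and times of rows outside $W$;
\item for each $i$, the unordered set $V_i$ of $i^{th}$ pieces of rows in $W$;
\item for each $i$ divisible by $5$, the assignment of the pieces in $V_i$ to rows, which identifies $V_i$ with $W$.
\end{itemize}
The remaining assignments $W\to V_i$ are independent uniform bijections. Column $c_i$ joins piece $i-1$ to piece $i$. So for each $b\in[J]$, the columns $c_{5b-4},\dots,c_{5b}$ form a block $X_b$ of width $w$, in which a tag is the pair of times of a row in a column. The $J$ blocks are independent. Each matching of a block determines the corresponding edges and their times, and all other edges and times are fixed.

By \eqref{eq:type}, we can cut $(0,1]$ into $6J$ consecutive intervals in which the edges that are not fixed come from
$$E_3,\quad (E_2,E_4),\quad (E_1,E_5)$$
of $X_1$, then of $X_2$, and so on up to $X_J$, and then from the same list a second time. The number of edges in each interval is fixed. The state of the algorithm after an interval is a function of its state before the interval and of the indicated matchings. Thus the algorithm makes the $2J$ passes of Lemma~\ref{lem:many}, and $A$ is a function of $\Pi$.

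The fixed data and $S_1,\dots,S_J$ determine $\mathcal T$. They also determine all signs of row $r$ other than $\zeta_1,\dots,\zeta_J$. By Jensen's inequality, the expectation of $|\E[\chi_r\mid\mathcal T,A]|$ can only increase when $(\mathcal T,A)$ is refined to the fixed data together with $(S_1,\dots,S_J,\Pi)$. Lemma~\ref{lem:many} now gives the first term.
\end{proof}

\subsection{The gap cycle problem}

We change the parities one row at a time, as in the hybrid arguments of \cite{AN21,AS23}.

\begin{proof}(of Theorem~\ref{thm:cycles})
Let $J=\lceil6/\gamma\rceil$ and $h=5J$, and let $C$ be large in terms of $\gamma$. Suppose an algorithm with space $s\le m^{1-\gamma}$ solves the problem. Let $m'=\lceil0.9m\rceil$. For $0\le i\le m'$, let $\mathcal D_i$ be the distribution of the stream when the signs are uniform subject to rows $1,\dots,i$ having parity $-1$ and rows $i+1,\dots,m'$ having parity $+1$.

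Every graph from $\mathcal D_0$ has $\alpha\ge0.9$, and every graph from $\mathcal D_{m'}$ has $\alpha\le0.1$. So we can fix the coins of the algorithm in such a way that the expectations of its output $A\in\{0,1\}$ under these two distributions differ by at least $1/3$. For some $r\in[m']$, the expectations under $\mathcal D_{r-1}$ and $\mathcal D_r$ differ by at least $1/(3m)$. In the equal mixture of $\mathcal D_{r-1}$ and $\mathcal D_r$, the signs of row $r$ are uniform, and
\begin{equation}\label{eq:advantage}
\frac1{6m}\le\big|\E[\chi_rA]\big|\le\E\,\big|\E[\chi_r\mid\mathcal T,A]\big|.
\end{equation}

Since $m\ge k^C$, we have $5\sqrt{sk^{h+1}/m}\le m^{-\gamma/3}$, and the bound in Lemma~\ref{lem:parity} is at most $2m^{-2}$. A row has at most one type on any given $h$ columns, so $\sum_\sigma\Pr[\text{row $r$ has type }\sigma]\le k^h$. The random variable on the right of \eqref{eq:advantage} lies in $[0,1]$. Summing over types and applying Lemma~\ref{lem:type}, its expectation is at most
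$$\Pr[\text{row $r$ has no type}]+\frac{2k^h}{m^2}\le k^{-(1/2-\gamma/2)k}+\frac{2k^h}{m^2}\le\frac{k^{-\gamma k/2}+2k^{h-C}}m.$$
For large $C$ this contradicts \eqref{eq:advantage}.
\end{proof}

\subsection{Spectra, components, matchings and independent sets}

That the spectra of cycles of lengths $k$ and $2k$ are at distance $\Omega(1/k)$ was used for lower bounds in a different model by Jin, Musco, Sidford and Singh \cite{JMSS23}. We give a direct calculation.

\begin{proof}(of Theorem~\ref{thm:main}, Statement 2, and Corollary~\ref{cor:components})
Let $k$ be the largest odd integer that is at most $1/(6\ve)$, let $m=\lfloor k^{k/4}\rfloor$, and let $n=2km$. Then $n\ge(1/\ve)^{c/\ve}$ for an absolute constant $c>0$. For small $\ve$, Theorem~\ref{thm:cycles} with $\gamma=1/200$ shows that the $(k,m)$ gap cycle problem needs space $m^{0.995}\ge n^{0.99}$.

Let $G$ be an instance and $\alpha=\alpha(G)$. It has $(1+\alpha)n/(2k)$ components. Since $k$ is odd, its maximum matching size and its independence number both equal $n/2-\alpha n/(2k)$.

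For the spectrum, let $T_j(\cos x)=\cos jx$ be the Chebyshev polynomials and put
$$f=\frac{T_k}{2k}-\frac{T_{k-2}}{2(k-2)}.$$
Then $f'=T_{k-1}$, so $f$ is $1$-Lipschitz on $[-1,1]$. For an $\ell$-cycle the eigenvalues of $P$ are $\cos(2\pi i/\ell)$, $i\in[\ell]$. The average of $T_j$ over them is $1$ if $\ell$ divides $j$, and is $0$ otherwise. Hence $\int f\,d\mu_G=\alpha/(2k)$.

In each of the four problems, a solution therefore determines $\alpha$ within $2k\ve\le1/3$, which distinguishes $\alpha\ge0.9$ from $\alpha\le0.1$.
\end{proof}

\section{Estimating closed walk weights}\label{sec:upper}

As in \cite{PS18,KKP22}, we grow a small tree early in the stream and use the rest of the stream to examine its vertices. This misses some of their edges. Rather than shortening the early part until the error is negligible, we give it a third of the stream and cancel the error exactly. The cancellation is the classical inversion of random thinning by generating functions, as in \cite{GT56}.

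\subsection{The shapes of closed walks}

We have $M_1=0$, so fix $2\le j\le k$. Then $nM_j$ is the sum of the weights $\prod_i1/d(v_i)$ of the closed walks $(v_0,\dots,v_{j-1})$. The {\em shape} of a closed walk is the sequence obtained by relabeling its vertices $0,1,\dots,q$ in order of first appearance. There are at most $k^k$ shapes, and $1\le q\le k-1$.

Fix a shape $H$. For $i\in[q]$ let $p(i)<i$ be the label just before the first appearance of $i$, and call $\{p(i),i\}$ the $i^{th}$ {\em tree edge}. Call the other edges used by the walk {\em chords}. Let $r_i$ be the number of appearances of $i$. Then $\sum_ir_i=j$, and $r_i$ is at least the number of children of $i$ in the tree.

A {\em placement} is an injection $\varphi:\{0,\dots,q\}\to V(G)$ that maps tree edges to edges. It is {\em closed} if it also maps chords to edges. Its weight satisfies
\begin{equation}\label{eq:weight}
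\omega(\varphi):=\prod_{i=0}^qd(\varphi(i))^{-r_i}\le\prod_{i=1}^q\frac1{d(\varphi(p(i)))}.
\end{equation}
Closed placements correspond to closed walks of shape $H$. So $M_j=\sum_HM_H$, where $M_H=\frac1n\sum_{\varphi\text{ closed}}\omega(\varphi)$.

\subsection{An unbiased estimate of the weight}

Give each edge of $G$ an independent {\em phase}. The phase is $i$ with probability $1/(3k)$ for each $i\in[k]$, and is {\em late} with probability $2/3$.

Let $\varphi$ be a placement with image $U$, and identify the tree edges and chords with their images. For $u=\varphi(i)$, write $r_u=r_i$ and let $t_u\ge1$ be the degree of $u$ in the tree. Let the variables $z_u$, $u\in U$, be independent, with $z_u$ a product of $r_u$ independent uniform variables in $[0,1]$. Thus $\E z_u^{a}=(a+1)^{-r_u}$ for $a\ge0$. Set $z_u=1$ for $u\notin U$. Let $\lambda_{uv}=3/2$ if $uv$ is a late edge of $G$, and $\lambda_{uv}=0$ otherwise. Define
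$$F(\varphi)=\E_z\Bigg[\prod_{u\in U}z_u^{t_u-1}\prod_{\text{chords }uv}\lambda_{uv}z_uz_v\prod_{\text{other }uv}\big(1+\lambda_{uv}(z_uz_v-1)\big)\Bigg],$$
where the last product is over edges of $G$ that meet $U$ and are neither tree edges nor chords. Such an edge contributes $1$ unless it is late. So $F(\varphi)$ is determined by the late edges inside $U$ and by the numbers $X_u$ of late edges from each $u\in U$ to the outside of $U$. Finally, let
$$N(\varphi)=F(\varphi)\prod_{i=1}^q3k\,\one[\text{the $i^{th}$ tree edge has phase }i],\qquad K=(3k)^{3k}.$$

\begin{lemma}\label{lem:unbiased}
If $\varphi$ is not closed, then $N(\varphi)=0$. If $\varphi$ is closed, then $\E N(\varphi)=\omega(\varphi)$ and $\|N(\varphi)\|_2\le K\omega(\varphi)$.
\end{lemma}

\begin{proof}
A chord that is not an edge has $\lambda_{uv}=0$, which gives the first statement. Let $\varphi$ be closed. The variables $\lambda_{uv}$ of the edges are independent with mean $1$. Averaging over them turns the factor of each non-tree edge $uv$ into $z_uz_v$, so
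$$\E F(\varphi)=\E_z\prod_{u\in U}z_u^{d(u)-1}=\omega(\varphi).$$
Since $F(\varphi)$ does not depend on the phases of the tree edges, $\E N(\varphi)=\omega(\varphi)$ as well.

For the second moment, note that $|1+\frac32(x-1)|\le(1+x)/2\le1$ for $x\in[0,1]$. There are at most $k$ chords, so
$$|F(\varphi)|\le(3/2)^k\prod_{u\in U}\E_z\Big(\frac{1+z_u}2\Big)^{X_u}=(3/2)^k\prod_{u\in U}\E\big[(1+B_u)^{-r_u}\mid X_u\big],$$
where $B_u\sim\Bin(X_u,1/2)$. The $X_u$ count disjoint sets of edges and so are independent. If $u$ has $o_u$ neighbors outside $U$, then $B_u\sim\Bin(o_u,1/3)$ and $o_u+1\ge d(u)/k$. For an integer $1\le a\le2k$,
$$\E(1+B_u)^{-a}\le\E\,\frac{a!}{(B_u+1)\cdots(B_u+a)}\le\frac{a!\,3^a}{(o_u+1)\cdots(o_u+a)}\le\Big(\frac{6k^2}{d(u)}\Big)^a.$$
Applying this with $a=2r_u$, together with Jensen's inequality, gives $\|F(\varphi)\|_2\le(9k^2)^k\omega(\varphi)$. The lemma follows since $|N(\varphi)|\le(3k)^k|F(\varphi)|$.
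\end{proof}

All samples will be drawn from the same stream, so we also need the average over placements to be concentrated.

\begin{lemma}\label{lem:variance}
The random variable $Z_H=\frac1n\sum_\varphi N(\varphi)$ has mean $M_H$ and variance at most $2k^2K^2/n$.
\end{lemma}

\begin{proof}
The mean is given by Lemma~\ref{lem:unbiased}. The variable $N(\varphi)$ depends only on the phases of edges that meet the image of $\varphi$. So two terms are independent unless their images share a vertex or are joined by an edge. The closed walks of length $j$ that visit $u$ have total weight at most $kP^j(u,u)$. By Lemma~\ref{lem:unbiased} and the Cauchy--Schwarz inequality,
$$\Var Z_H\le\frac{k^2K^2}{n^2}\sum_{\substack{(u,v):\ u=v\\ \text{or }uv\in E(G)}}P^j(u,u)P^j(v,v)\le\frac{k^2K^2}{n^2}\Big(n+\sum_ud(u)P^j(u,u)\Big).$$
The matrix $P$ is conjugate by a diagonal matrix to a symmetric matrix with eigenvalues in $[-1,1]$, so $P^j(u,u)\le P^2(u,u)$. Finally, $\sum_ud(u)P^2(u,u)=\sum_u\sum_{v:\,uv\in E(G)}1/d(v)\le n$.
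\end{proof}

\subsection{The algorithm}

Before reading the stream, draw the numbers of edges in the $k+1$ phases from the appropriate multinomial distribution. Cut the stream into consecutive parts of these sizes, with the late part last. Because the order is uniform, this gives the edges independent phases with the required distribution. The same cuts are used by all copies of the following procedure.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\bf Sample($H$).}
\begin{enumerate}
\item Choose a uniformly random vertex $\varphi(0)$.
\item For $i=1,\dots,q$: during phase $i$, count the number $n_i$ of edges at $\varphi(p(i))$, and choose one of them uniformly by reservoir sampling. Let $\varphi(i)$ be its other end. If $n_i=0$ or $\varphi(i)$ has already been used, output $0$.
\item During the late part, store the edges inside the image of $\varphi$ and the counts $X_u$.
\item Output $N(\varphi)\,n_1\cdots n_q$.
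\end{enumerate}
}}
\medskip

The procedure keeps $O(k^2\log n)$ bits.

\begin{proof}(of Theorem~\ref{thm:moments})
Let $Q$ be the output of Sample($H$). Given the phases, a placement whose tree edges have the correct phases is selected with probability $1/(n\,n_1\cdots n_q)$. So the conditional mean of $Q$ is $Z_H$. Since $n_i\le d(\varphi(p(i)))$, Lemma~\ref{lem:unbiased} and \eqref{eq:weight} give
$$\E Q^2=\frac1n\sum_\varphi\E\big[N(\varphi)^2n_1\cdots n_q\big]\le\frac{K^2}n\sum_\varphi\prod_{i=1}^q\frac1{d(\varphi(p(i)))}\le K^2.$$
The last inequality follows by summing over $\varphi(q),\varphi(q-1),\dots,\varphi(0)$ in turn.

Let $R=\lceil20k^{2k+1}K^2/\eta^2\rceil$. If $n<2k^2R$, store the whole graph in $n^2\le k^{O(k)}\eta^{-4}$ bits. Otherwise, for each $2\le j\le k$ and each shape $H$ of length $j$, average the outputs of $R$ copies of Sample($H$) run with independent coins. By Lemma~\ref{lem:variance}, this estimates $M_H$ with mean squared error at most
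$$\frac{K^2}R+\frac{2k^2K^2}n\le\frac{2K^2}R.$$
Summing over shapes gives an estimate $\widehat M_j$ with
$$\|\widehat M_j-M_j\|_2^2\le k^{2k}\cdot\frac{2K^2}R\le\frac{\eta^2}{10k}.$$
By Markov's inequality and a union bound, all the estimates are within $\eta$ with probability at least $9/10$. There are at most $k^{k+1}R$ copies of the procedure, so the space is $k^{O(k)}\eta^{-2}\log n$ in this case.
\end{proof}

To pass from moments to the spectrum we use a result of Kong and Valiant.

\begin{lemma}[from \cite{KV17}]\label{lem:KV}
There is an absolute constant $C_1$ such that any two probability measures on $[-1,1]$ whose vectors of first $k$ moments are at Euclidean distance $\delta$ have $W_1$ distance at most $C_1(1/k+3^k\delta)$.
\end{lemma}

\begin{proof}(of Theorem~\ref{thm:main}, Statement 1)
Apply Theorem~\ref{thm:moments} with $\eta=4^{-k}$. Output any probability measure on $[-1,1]$ whose first $k$ moments are within $\eta$ of the estimates. When the estimates are correct, $\mu_G$ is such a measure, and by Carath\'eodory's theorem there is one with at most $k+1$ atoms. By Lemma~\ref{lem:KV} the error is at most $C_1(1/k+2\sqrt k\,(3/4)^k)=O(1/k)$. This is at most $\ve$ for some $k=O(1/\ve)$, and the space is $k^{O(k)}\log n$.
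\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Limitations of the bounds}

\paragraph{The size of the hard instances.} As in \cite{AS23}, the number of vertices in our hard instances depends on $\ve$. This is enough to determine the optimal $f(\ve)$, up to the constant in the exponent, in a space bound $f(\ve)\,\mathrm{polylog}\,n$. We do not prove a factorial bound for each fixed $\ve$ and all larger $n$, where some rows will have no type.

\paragraph{The decoys.} Our instances contain cycles of both lengths. The free parities of the decoys are what make the blocks in Lemma~\ref{lem:parity} independent, so the proof does not cover the promise $\alpha(G)\in\{0,1\}$.

\paragraph{The length of the stream.} The algorithm uses the number of edges to form its phases. The lower bounds hold when this number is known.

\subsection{Additional open questions}

\begin{enumerate}
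\item Does Theorem~\ref{thm:cycles} hold for $m$ up to $k^{(1-\gamma)k}$? The factor $1/2$ enters only through Lemma~\ref{lem:type}, where both edges of each column are made to follow the same pattern.
\item What is the optimal dependence on $\ve$ when two or more passes over the same random order are allowed?
\item Kallaugher, Kapralov and Price \cite{KKP22} sample walks as well as estimating return probabilities. The weights $F(\varphi)$ can be negative, so our estimator does not directly give a sampler. Can a $k$-step walk be sampled within total variation distance $\eta$ in space $k^{O(k)}\mathrm{poly}(1/\eta)\log n$?
\end{enumerate}

\end{document}
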